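\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,latexsym,tikz,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}
\newcommand{\ce}[1]{\lceil #1 \rceil}

\begin{document}

\title{On rank unimodality and chain decompositions for fences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A composition $\al$ determines a poset $F(\al)$, called a fence, whose Hasse
diagram is a path going up $\al_1$ steps, down $\al_2$ steps, and so on.
McConville, Sagan, and Smyth proved that its lattice of order ideals $L(\al)$
is rank unimodal when one part of $\al$ exceeds the sum of the rest.
Kantarc{\i} O\u{g}uz and Ravichandran removed this hypothesis by means of a
symmetry theorem for circular fences. We give a short proof for all $\al$
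which needs no circular fences, matrices, or generating functions. It rests on
one observation: the lattice of a fence with an interior segment can be
partitioned into the lattice of a simpler fence and the product of another such
lattice with a chain, and the two pieces have the same middle rank. The same
observation proves the conjecture of McConville, Sagan, and Smyth that $L(\al)$
has a symmetric, top centered, or bottom centered chain decomposition.
\end{abstract}

\section{Definitions and earlier work}

It will be convenient to index fences by words. Given a word
$w=w_1\ldots w_{n-1}$ in the letters $U$ and $D$, the {\em fence} $F(w)$ is the
poset on $x_1,\ldots,x_n$ whose covers are
\[
x_i\lhd x_{i+1}\ \text{ if } w_i=U,
\qquad
x_i\rhd x_{i+1}\ \text{ if } w_i=D.
\]
A {\em run} of $w$ is a maximal block of equal consecutive letters. A run of
$b$ letters gives a maximal chain of $b+1$ elements, called a {\em segment}.
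We identify a composition $\al=(\al_1,\ldots,\al_s)$ with the word
$U^{\al_1}D^{\al_2}U^{\al_3}\cdots$ having $s$ runs. For instance,
$F(2,2,1)=F(UUDDU)$ is drawn on the left in Figure~\ref{fig}.

Write $L(w)$ for the lattice of lower order ideals of $F(w)$. The {\em rank} of
an ideal $I$ is its cardinality $\#I$, and the {\em rank sequence} of $L(w)$ is
$r(w)=(r_0,\ldots,r_n)$, where $r_k$ counts the ideals of rank $k$. The lattice
is {\em rank unimodal} if $r_0\le\cdots\le r_m\ge\cdots\ge r_n$ for some $m$.

In their work on $q$-deformed rationals, Morier-Genoud and
Ovsienko~\cite{MGO} conjectured that every $L(\al)$ is rank unimodal. Special
cases are due to Gansner~\cite{Gan}, Munarini and Zagaglia Salvi~\cite{MZ}, and
Claussen~\cite{Cla}. McConville, Sagan, and Smyth settled the case of one long
segment.

\begin{thm}[{\cite[Theorem 1.3]{MSS}}]\label{long}
If $\al_t>\sum_{i\ne t}\al_i$ for some $t$, then $L(\al)$ is rank unimodal.
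\end{thm}

Our proof of this theorem makes no use of the hypothesis. So it gives the whole
conjecture, which was first established by Kantarc{\i} O\u{g}uz and
Ravichandran.

\begin{thm}[\cite{KR}]\label{all}
For every word $w$, the lattice $L(w)$ is rank unimodal.
\end{thm}

The proof in~\cite{KR} closes a fence into a cycle in several ways, shows that
the resulting circular fences have symmetric rank sequences, and transfers this
information back to fences by induction. The symmetry theorem was later
reproved by Elizalde and Sagan~\cite{ES} with a bijection, and by
Kantarc{\i} O\u{g}uz, \"Ozel, and Ravichandran~\cite{KOR} with matrices. We
bypass it. Our tools are a table with four rows and the usual way of cutting a
rectangle into hooks.

Since the argument works with the ideals themselves, it also yields a stronger
result. A chain in $L(w)$ is {\em saturated} if its ranks form an interval of
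integers $[i,j]$. In that case we define its {\em offset} to be $i+j-n$, where
$n=\#F(w)$. A {\em chain decomposition} (CD) partitions the lattice into
saturated chains. It is {\em symmetric}, {\em bottom centered}, or {\em top
centered} if all of its offsets lie in $\{0\}$, $\{0,-1\}$, or $\{0,1\}$,
respectively. The corresponding conditions on the rank sequence are that it be
{\em symmetric} ($r_k=r_{n-k}$ for all $k$), {\em bottom interlacing}
($r_n\le r_0\le r_{n-1}\le r_1\le\cdots\le r_{\fl{n/2}}$), or {\em top
interlacing} ($r_0\le r_n\le r_1\le r_{n-1}\le\cdots\le r_{\ce{n/2}}$). We will
prove the following statement, which is Conjecture~1.5 of~\cite{MSS}.

\begin{thm}\label{centered}
Let $\al=(\al_1,\ldots,\al_s)$. Then $L(\al)$ has a CD of the following type.
\begin{enumerate}
\item[(a)] For $s=1$ it is symmetric.
\item[(b)] For even $s$ it is bottom centered.
\item[(c)] For odd $s\ge3$ it is bottom centered if $\al_1>\al_s$ and top
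centered if $\al_1<\al_s$. If $\al_1=\al_s$, it is symmetric, bottom centered,
or top centered according as $r(\al_2,\ldots,\al_{s-1})$ is symmetric, top
interlacing, or bottom interlacing.
\end{enumerate}
\end{thm}

This was shown in~\cite{MSS} for $s\le3$ and for the fences studied by Gansner,
using modified Greene--Kleitman bracketings, and for some fences with a long
segment. The interlacing inequalities which it implies were proved for all
$\al$ in~\cite{KR}. We know of no earlier construction of the chains in
general.

In the next section we prove Theorem~\ref{all}, and with it
Theorem~\ref{long}. A reader interested only in unimodality can stop there.
Section~\ref{cs} obtains Theorem~\ref{centered} by making one choice in the
induction more carefully. We close with two remarks.

\section{Interior segments}\label{is}

Any run other than the first or last can be used to write
\begin{equation}\label{split}
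w=u\,UD^bU\,v,\qquad w'=u\,U^{b+2}\,v,\qquad w''=u\,D\,v,
\end{equation}
or the same three equations with $U$ and $D$ interchanged. Here $b\ge1$, and
$u,v$ are arbitrary words, possibly empty. We call $(w',w'')$ a
{\em splitting} of $w$. Figure~\ref{fig} shows an example.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.9]
\draw (0,0)--(2,2)--(4,0)--(5,1);
\foreach \p in {(0,0),(1,1),(2,2),(3,1),(4,0),(5,1)} \fill \p circle(.1);
\node[above left] at (1,1) {$x$};
\node[above right] at (2,2) {$y_2$};
\node[above right] at (3,1) {$y_1$};
\node[below] at (4,-.1) {$y_0$};
\node[above] at (5,1.1) {$z$};
\node at (2.5,-1.3) {$F(w)$};
\draw (7,-.5)--(10,2.5);
\foreach \p in {(7,-.5),(7.6,.1),(8.2,.7),(8.8,1.3),(9.4,1.9),(10,2.5)}
  \fill \p circle(.1);
\node[above left] at (7.6,.1) {$x$};
\node[above left] at (8.2,.7) {$y_0$};
\node[above left] at (8.8,1.3) {$y_1$};
\node[above left] at (9.4,1.9) {$y_2$};
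\node[above left] at (10,2.5) {$z$};
\node at (8.5,-1.3) {$F(w')$};
\draw (12,0)--(13,1)--(14,0);
\foreach \p in {(12,0),(13,1),(14,0)} \fill \p circle(.1);
\node[above] at (13,1.1) {$x$};
\node[above right] at (14,0) {$z$};
\node at (13,-1.3) {$F(w'')$};
\end{tikzpicture}
\caption{Splitting $w=UUDDU$ into $w'=UUUUU$ and $w''=UD$}\label{fig}
\end{figure}

The next lemma is the new ingredient. As in~\cite[Lemma 3.1]{MSS}, we describe
an ideal by its parts on and off a fixed segment.

\begin{lem}\label{key}
For any splitting, $L(w)$ can be partitioned into two subposets
\[
L(w')\qquad\text{and}\qquad L(w'')\times[1,b].
\]
The elements of $L(w')$ keep their ranks, and $(J,k)\in L(w'')\times[1,b]$ has
rank $\#J+k$.
\end{lem}

\begin{proof}
Let $S=\{y_0\lhd\cdots\lhd y_b\}$ be the segment of the chosen run. It is
attached to the rest of $F=F(w)$ by exactly two covers, $x\lhd y_b$ and
$y_0\lhd z$. Replacing them with $x\lhd y_0$ and $y_b\lhd z$ gives $F(w')$.
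Deleting $S$ and adding the cover $z\lhd x$ gives $F(w'')$.

An ideal of $F(w)$ or of $F(w')$ consists of an ideal $J$ of $F-S$ and the
lowest $k$ elements of $S$, subject only to the conditions imposed by the two
attaching covers. Containment of ideals is the componentwise order on the pairs
$(J,k)$. The permitted values of $k$ are as follows.
\[
\begin{array}{c|c|c|c}
J\cap\{x,z\} & \text{in } L(w) & \text{in } L(w') & \text{left over}\\ \hline
\emptyset & [0,b]   & \{0\}       & [1,b]\\
\{z\}     & [1,b]   & \text{none} & [1,b]\\
\{x,z\}   & [1,b+1] & \{b+1\}     & [1,b]\\
\{x\}     & [0,b+1] & [0,b+1]     & \text{none}
\end{array}
\]
Thus $L(w')\subseteq L(w)$. The sets $J$ in the first three rows are exactly
the ideals of $F(w'')$, so the pairs left over form $L(w'')\times[1,b]$.
\end{proof}

To pass to chains, we recall a construction of de Bruijn, van Ebbenhorst
Tengbergen, and Kruyswijk~\cite{BTK}. Rank a rectangle $[i,j]\times[k,l]$ by
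the sum of the coordinates. Removing the {\em hook}
\[
(i,k),\ (i+1,k),\ \ldots,\ (j,k),\ (j,k+1),\ \ldots,\ (j,l)
\]
leaves the rectangle $[i,j-1]\times[k+1,l]$. Repeating this step partitions the
original rectangle into saturated chains, in each of which the lowest and
highest ranks add up to $i+j+k+l$. Part~(a) of the next lemma comes
from~\cite[Theorem 4.1]{MSS}, and we include its proof.

\begin{lem}\label{chains}
Let $w$ be a word.
\begin{enumerate}
\item[(a)] If $w$ has at most two runs, then $L(w)$ has a CD whose set of
offsets is $\{0,-1\}$ when $w=U^aD^b$ with $a,b\ge1$, is $\{0,1\}$ when
$w=D^aU^b$ with $a,b\ge1$, and is $\{0\}$ otherwise.
\item[(b)] Let $(w',w'')$ be a splitting of $w$. If $L(w')$ and $L(w'')$ have
CDs with sets of offsets $O'$ and $O''$, then $L(w)$ has a CD with set of
offsets $O'\cup O''$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) With at most one run, $L(w)$ is itself a chain. For $w=U^aD^b$ we have
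$n=a+b+1$, and the proper ideals form the rectangle $[0,a]\times[0,b]$. It has
at least two hooks, all of offset $-1$. Appending the ideal $F(w)$ to the first
hook changes that hook's offset to $0$. Taking complements negates the offsets
and gives the case $D^aU^b$.

(b) Apply Lemma~\ref{key}. The chains of $L(w')$ keep their offsets, since
$\#F(w')=n$. A chain $C$ of $L(w'')$ with ranks $[i,j]$ gives a copy
$C\times[1,b]$ of the rectangle $[i,j]\times[1,b]$, which we cut into hooks.
In $L(w)$ each hook has offset $i+j+1+b-n$. This is the offset of $C$ in
$L(w'')$, because $\#F(w'')=n-b-1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{long} and~\ref{all}]
A word with at least three runs has a splitting, and the number of letters plus
the number of runs is smaller for both $w'$ and $w''$ than for $w$. So, by
Lemma~\ref{chains} and induction, every $L(w)$ has a CD with all offsets in
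$\{-1,0,1\}$.

If a chain of this CD has ranks $[i,j]$, then $2i\le i+j\le n+1$ and
$2j\ge i+j\ge n-1$. So no chain ends below rank $\fl{n/2}$, and none begins
above rank $\ce{n/2}$. Hence
\[
r_0\le\cdots\le r_{\fl{n/2}}
\qquad\text{and}\qquad
r_{\ce{n/2}}\ge\cdots\ge r_n.
\]
The two middle indices are equal or consecutive, so $r(w)$ is unimodal.
\end{proof}

\section{Central segments}\label{cs}

An arbitrary sequence of splittings may produce both of the offsets $-1$ and
$1$. We will avoid this by always splitting near the middle of the word.

Define the {\em sign} $\ep(w)$ to be $0$ if $w$ is a palindrome. Otherwise,
keep deleting the first and last letters for as long as they agree. Set
$\ep(w)=-1$ if the remaining word has the form $U\cdots D$, and $\ep(w)=1$ if
it has the form $D\cdots U$. For words $u,v$ of equal length and any word $c$,
the definition gives
\begin{equation}\label{sign}
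\ep(ucv)=
\begin{cases}
\ep(uv) & \text{if } \ep(uv)\ne0,\\
\ep(c)  & \text{if } \ep(uv)=0.
\end{cases}
\end{equation}

\begin{lem}\label{choice}
Every word $w$ with at least three runs has a splitting such that
\[
\{0,\ep(w)\}=\{0,\ep(w'),\ep(w'')\}.
\]
\end{lem}

\begin{proof}
Write $w=ucv$, where $u$ and $v$ have equal length and $c$ is as short as
possible subject to having at least three runs. A splitting $(c',c'')$ of $c$
gives a splitting $(uc'v,uc''v)$ of $w$. So by~\eqref{sign} it is enough to
prove the lemma for $c$.

Deleting the first and last letters of $c$ leaves at most two runs. Hence
either $c$ has three runs and one of the outer runs is a single letter, or $c$
has four runs and both outer runs are single letters. Reversing words negates
signs and takes splittings to splittings, and so does interchanging $U$ and
$D$. We may therefore assume that $c$ is one of the words in the first column
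below, where $a,b\ge1$, and we split at its second run.
\[
\begin{array}{l|l|l|c}
c & c' & c'' & (\ep(c),\ep(c'),\ep(c''))\\ \hline
UD^bU\rule{0pt}{2.6ex} & U^{b+2}    & D         & (0,0,0)\\
U^{a+1}D^bU            & U^{a+b+2}  & U^aD      & (-1,0,-1)\\
UD^aU^bD               & U^{a+b+1}D & DU^{b-1}D & (-1,-1,0)
\end{array}
\]
The required equality holds in each row.
\end{proof}

We can now determine exactly which offsets occur.

\begin{thm}\label{exact}
Every $L(w)$ has a CD whose set of offsets is $\{0,\ep(w)\}$.
\end{thm}

\begin{proof}
Use the induction of the previous section. Lemma~\ref{chains}(a) covers words
with at most two runs. For any other word, apply Lemma~\ref{chains}(b) to the
splitting given by Lemma~\ref{choice}.
\end{proof}

It remains to translate this into the language of compositions.

\begin{proof}[Proof of Theorem~\ref{centered}]
By Theorem~\ref{exact}, $L(w)$ has a symmetric, bottom centered, or top
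centered CD when $\ep(w)$ is $0$, $-1$, or $1$, respectively.

We check that the sign can be read off from $r(w)$. If $\ep(w)=0$, then $r(w)$
is symmetric. If $\ep(w)=-1$, then the ranks of each chain form a terminal
portion of the ordering $n,0,n-1,1,\ldots,\fl{n/2}$ of $[0,n]$, so $r(w)$ is
bottom interlacing. Moreover, some chain has ranks $[i,n-1-i]$, which forces
$r_{n-i}<r_i$. So $r(w)$ is neither symmetric nor top interlacing. The case
$\ep(w)=1$ is dual.

Finally, $\ep(\al)=0$ for $s=1$ and $\ep(\al)=-1$ for even $s$. For odd
$s\ge3$, delete $\min(\al_1,\al_s)$ letters from each end of the word. This
shows that $\ep(\al)$ equals $-1$ if $\al_1>\al_s$, equals $1$ if
$\al_1<\al_s$, and equals $-\ep(\al_2,\ldots,\al_{s-1})$ if $\al_1=\al_s$.
These are the cases listed in the theorem.
\end{proof}

\section{Two remarks}

{\bf 1. The largest ranks for a long segment.}
Under the hypothesis of Theorem~\ref{long}, McConville, Sagan, and Smyth also
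found the maximum of $r(\al)$. Their argument can be condensed as follows. Let
$S$ be segment $t$ of $F=F(\al)$, and put $m=\#(F-S)=\sum_{i\ne t}\al_i$. For a
fixed ideal $J$ of $F-S$, the values of $k$ for which $(J,k)$ is an ideal of
$F$ form an interval containing $[1,\al_t]$. This is the second column of the
table in Lemma~\ref{key}, and an end segment only has fewer conditions. So
$L(\al)$ is partitioned into saturated chains, one for each $J$, all of which
meet every rank in $[m+1,\al_t]$. When $\al_t>m$, the maximum of $r(\al)$ is
therefore the number of ideals of $F-S$, and it is attained at each of these
ranks.

\medskip

{\bf 2. A positive recursion.}
In terms of $r(q;w)=\sum_k r_kq^k$, Lemma~\ref{key} says that
\[
r(q;w)=r(q;w')+(q+q^2+\cdots+q^b)\,r(q;w'').
\]
For the fence in Figure~\ref{fig} we get
\begin{align*}
r(q;UUDDU)&=(1+q+\cdots+q^6)+(q+q^2)(1+2q+q^2+q^3)\\
&=1+2q+4q^2+4q^3+3q^4+2q^5+q^6.
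\end{align*}
The closest earlier identities that we know are those of~\cite[Section 4]{KR},
which add a relation to a fence and count the lost ideals by a smaller fence,
and the recurrences for circular fences derived from matrix identities
in~\cite[Section 5]{KOR}. What makes the present recursion suitable for
induction is that the exponents of its two summands fill the intervals $[0,n]$
and $[1,n-1]$, which have the same midpoint. The recursion
in~\cite[Section 2]{MSS}, which works at an end of the fence, does not have
this property.

\end{document}
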